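# The Optimal Bandit Coefficient for Non-Monotone DR-Submodular Maximization, and an Efficient 4/9-Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the best approximation coefficient for adversarial bandit maximization of nonnegative, non-monotone DR-submodular functions over down-closed convex subsets of $[0,1]^n$. It is a constant $\alpha_\circ$ defined by a variational problem. A learner that sees one noisy value of its own action per round can achieve $\alpha_\circ$-regret $O(nT^{16/17})$. Any larger coefficient requires exponentially many feasible queries, even offline and with exact gradients. The optimal learner is not known to be computationally efficient. We prove $\alpha_\circ\ge4/9$ through an explicit inequality that uses gradients only at feasible points. It gives an efficient bandit learner with $4/9$-regret $O(nT^{4/5})$. The best previous coefficient with feasible queries was $0.4013$, and the known upper bound is below $0.4705$. For submodular set functions under a partition or real-representable matroid of rank $\kappa$, we obtain $4/9$-regret $O(n^{2/3}\kappa^{1/3}T^{2/3})$ while playing only independent sets.

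**Keywords:** DR-submodular maximization, bandit feedback, feasible queries, oracle lower bounds, upper-linearizability

## 1 Introduction

A function has diminishing returns (DR) if its gradient is nonincreasing in the coordinatewise order. Maximizing a nonnegative function of this kind over a down-closed convex set $K\subseteq[0,1]^n$ is the continuous form of constrained non-monotone submodular maximization. In the bandit version the objective changes from round to round, and the learner observes only the reward of the point it plays. All its information therefore comes from inside $K$.

When queries may lie anywhere in the cube, the coefficient has recently risen from $0.401$ (Buchbinder and Feldman, 2024) to $4/9$ (Aggarwal and Lu, 2026b), and then to $0.4633$ and $2\sqrt3-3$ (Aggarwal and Du, 2026). The oracle upper bound is $\beta_*\approx0.47044$ (Aggarwal and Lu, 2026b). The improved algorithms evaluate the objective along chains that descend from the all-ones vector, and a bandit learner cannot play such points. With feasible queries the best coefficient is $0.4013$ (Aggarwal and Lu, 2026a).

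We identify the optimal coefficient $\alpha_\circ$ for feasible queries, show that noisy bandit feedback suffices to attain it, and prove
$$4/9\le\alpha_\circ\le\beta_* .$$
The lower bound comes from an explicit map $h$ and vector $g(f,x)$ with
$$f(o)\le\tfrac94 f(h(x))+\langle g(f,x),o-x\rangle\qquad(x,o\in[0,1]^n).$$
Both $h(x)$ and all points at which $g$ evaluates $\nabla f$ lie below $x$. They are feasible whenever $x$ is.

| Work | Feasible queries | Coefficient | Bandit regret |
|---|:-:|:-:|:-:|
| Aggarwal and Lu (2026b) | no | $4/9$ | not claimed |
| Aggarwal and Du (2026) | no | $2\sqrt3-3$ | not claimed |
| Lu et al. (2026) | yes | $1/e$ | $T^{4/5}$ |
| Aggarwal and Lu (2026a) | yes | $0.4013$ | $T^{4/5}$ |
| **This work**, efficient | yes | $4/9$ | $T^{4/5}$ |
| **This work**, unrestricted computation | yes | $\alpha_\circ$ (optimal) | $T^{16/17}$ |

*Table 1: Coefficients under down-closed convex constraints. The last column shows the dependence on the horizon only.*

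**Technical novelty.** The upper chain in earlier work serves to dominate the unknown comparator $o$, which no feasible point need do. We first move the comparator into the box $[\mathbf 0,x]$. Values above the box are bounded by extrapolating secants from inside it. This creates negative terms, which cancel against an integral along a rising lower path. A second path builds a feasible point that dominates the displaced comparator. A double-greedy step inside the box then merges everything into $h(x)$. The masses of the two paths are chosen so that the coefficient $9/4$ of the unrestricted chain argument is preserved exactly.

For optimality, we replace the symmetric instances of the symmetry-gap method by *balanced* ones. These need only have a symmetric gradient along the feasible part of the diagonal. A repair lemma turns approximate balance into exact balance at polynomial cost. Minimax duality then gives comparisons of polynomial total mass, which can be estimated from bandit feedback.

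**Contributions.**

1. **A feasible comparison with coefficient $4/9$** (Theorem 4.1). It gives efficient learners with regret of order $\sqrt T$, $T^{2/3}$ and $T^{4/5}$ under feasible-gradient, semi-bandit and bandit feedback.
2. **The optimal coefficient.** Theorems 5.3 and 6.3 and Corollary 7.1 show that $\alpha_\circ$ is the exact threshold both for adversarial bandits and for offline optimization with feasible queries.
3. **Strictly feasible bandits for set functions** (Theorem 7.2), with coefficient $4/9$.
4. **A tight bound without down-closedness.** For monotone objectives over general convex sets, feasible queries cannot beat $1/2$ (Corollary 5.6). This confirms a conjecture of Pedramfar et al. (2023).

We do not determine the numerical value of $\alpha_\circ$, or whether it equals the optimal coefficient for queries in the whole cube.

## 2 Related Work

**Feasible queries and bandit feedback.** The coefficient $1/e$ goes back to measured continuous greedy (Feldman et al., 2011). It was obtained with bandit feedback by Zhang et al. (2023), and with regret $O(T^{4/5})$ by Lu et al. (2026). The closest work is Aggarwal and Lu (2026a), who reach $0.4013$. The idea of running a chain comparison inside $[\mathbf 0,x]$ is theirs. Our first two stages, which transport the comparator into that box, are new.

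**Affine comparisons.** Pedramfar and Aggarwal (2024) introduced upper-linearizable comparisons, their reduction to linear learning, and conversions between feedback models. Section 6 follows their approach. Our last stage is a straight-line form of double greedy (Buchbinder et al., 2015), with a prescribed target as in Aggarwal and Lu (2026b, Lemma 4.1). The map $x/(1+x)$ also appears there. Separate treatment of small and large coordinates, together with a greedy affine minorant, is used by Aggarwal and Du (2026).

**Oracle limits.** The bound $\beta_*$ and the bound $8/17$ of Feldman and Kuhnle (2026) use the symmetry gap of Vondrák (2013). We borrow his hidden-partition argument and adapt his smoothing step in Lemma 5.5.

**Set functions.** Wan and Zhang (2026) treat adversarial matroid bandits with monotone rewards. For non-monotone stochastic rewards, Aggarwal (2026) obtains $1/e$ using an enlarged set of exploration actions, and leaves the strictly feasible problem unresolved.

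## 3 Problem Definition and Background

### 3.1 Objectives, constraints, and feedback

Products, inequalities, minima $\wedge$ and positive parts of vectors are taken coordinatewise. A $C^1$ function $V$ on a box is *DR-submodular* if $w\le w'$ implies $\nabla V(w)\ge\nabla V(w')$. For $C^2$ functions this means that all second partial derivatives are nonpositive. The property survives composition with an affine map whose matrix is nonnegative. An *objective* is a nonnegative DR-submodular function on a unit cube.

The set $K\subseteq[0,1]^n$ is compact, convex and down-closed, with diameter at most $D\le\sqrt n$. We assume that it contains every unit vector $e_i$, so $\mathbf 1/n\in K$. This is arranged by deleting coordinates that vanish on $K$ and rescaling the others. Projections and gradient bounds refer to the rescaled problem.

Objectives $f_1,\dots,f_T$, each at most $1$ on $K$, are fixed in advance. A learner that plays $p_t\in K$ has regret
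$$\operatorname{Reg}_\alpha(T)=\alpha\max_{o\in K}\sum_t f_t(o)-\mathbb E\sum_t f_t(p_t).$$
We consider three kinds of feedback.

- *Bandit:* a number in $[0,1]$ with conditional mean $f_t(p_t)$.
- *Semi-bandit:* a conditionally unbiased estimate of $\nabla f_t(p_t)$ with second moment at most $G^2$.
- *Feasible-gradient:* such an estimate at one point of $K$ chosen by the learner.

Our base learner is projected gradient ascent with step sizes $D(2\sum_{s\le t}\|\hat g_s\|^2)^{-1/2}$. For every sequence of vectors $\hat g_t$ and every $o$ in its domain, its states satisfy (Orabona, 2019, Chapter 4)
$$\sum_t\langle\hat g_t,o-x_t\rangle\le D\Big(2\sum_t\|\hat g_t\|^2\Big)^{1/2}.\tag{1}$$
The states do not change if all $\hat g_t$ are multiplied by one positive constant. Running times refer to exact real arithmetic and sampling.

### 3.2 Feasible comparisons

**Definition 3.1.** A *feasible comparison* at $x\in[0,1]^n$, with coefficient $\alpha$ and mass $C$, consists of a probability measure $\nu$ and signed measures $\zeta_1,\dots,\zeta_n$ on $[\mathbf 0,x]$. Their total variations satisfy $\sum_i\|\zeta_i\|\le C$, and
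$$\alpha f(o)\le\int f\,d\nu+\sum_i(o_i-x_i)\int\partial_if\,d\zeta_i\tag{2}$$
for every objective $f$ and every $o\in[0,1]^n$.

### 3.3 Standard inequalities

Part (c) below is the greedy minorant (Bach, 2013). For (d), see Buchbinder et al. (2014) and Aggarwal and Du (2026, Appendix B).

**Lemma 3.2.** Let $V$ be DR-submodular on a box containing the points mentioned.

(a) If $v\le w\le w'\le v'$, then $\langle w'-w,\nabla V(v')\rangle\le V(w')-V(w)\le\langle w'-w,\nabla V(v)\rangle$. Also, $V$ is concave on the segment from $w$ to $w'$.

(b) If $w(t)$ is continuous and nondecreasing, then $\int_0^1V(w(t))\,dt\le V\big(\int_0^1w(t)\,dt\big)$.

(c) Let $l^i$ be $l$ with its first $i$ coordinates raised to one, and let $\lambda_i$ be the average of $\partial_iV$ on the segment from $l^{i-1}$ to $l^i$. Then $\lambda\le\nabla V(l)$. Moreover $V(w)\ge V(l)+\langle w-l,\lambda\rangle$ on $[l,\mathbf 1]$, with equality at every $l^i$.

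(d) If $V$ is an objective and $Y$ is a random point of the cube, then $\mathbb EV(Y)\ge(1-\|\mathbb EY\|_\infty)V(\mathbf 0)$.

(e) If $V$ is an objective, $0<\delta<1$ and $\mathbf 0\le w\le\delta\mathbf 1$, then $V((1-\delta)z+w)\ge(1-2\delta)V(z)$.

*Proof.* For (a), integrate the gradient along the segment. For finitely many ordered points, (b) follows by induction from concavity, since the average of the earlier points lies below the next one. Riemann sums give the general case.

For (c), raise the coordinates from $l$ to $w$ in order. The $i$th increment can only decrease when the earlier coordinates are set to one. It is then at least $(w_i-l_i)\lambda_i$ by concavity. The other claims follow from DR-submodularity and telescoping.

For (d), order the coordinates so that $\mu=\mathbb EY$ is nonincreasing, put $\mu_{n+1}=0$, and use (c) with $l=\mathbf 0$. This gives
$$\mathbb EV(Y)\ge(1-\mu_1)V(\mathbf 0)+\sum_i(\mu_i-\mu_{i+1})V(l^i)\ge(1-\mu_1)V(\mathbf 0).$$

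For (e), put $z'=(1-\delta)z+w$ and $z''=\max\{z,z'\}$. The monotone segments from $z$ to $z''$ and from $z''$ to $z'$ remain in the cube when prolonged by the factor $1/\delta$. Concavity and nonnegativity give $V(z')\ge(1-\delta)V(z'')\ge(1-\delta)^2V(z)$. ∎

## 4 Structural Result

### 4.1 Construction of the field

We define scalar functions of $x\in[0,1]$ and apply them to each coordinate of the state. They include a lower path $y(s)$ for $0\le s\le3/4$, and an upper path $b(m)$ for $0\le m\le1$.

For a *small* coordinate, $x\le1/2$, put
$$h=a=k=b(m)=\frac{x}{1+x},\qquad\theta=\frac{4^x(1-x)-1}{4^x(1-3x/4)-1},$$
$$r=\frac{\theta}{1+x},\qquad z(s)=\frac{1-\theta}{1+x}\,(4-4s)^{-x},\qquad y(s)=h+z(s)-z(3/4),$$
with $\theta=1$ at $x=0$. For a *large* coordinate, $x>1/2$, put $r=z(s)=y(s)=0$ and
$$h=\frac{4x+1}{9},\qquad k=\frac12,\qquad a=\frac{2x-1}{7-4x},\qquad b(m)=\frac{1+3a}{2}-a\min\{2,m^{-1/2}\}.$$
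In both cases write $y_1=y(3/4)$ and $\bar y=\frac43\int_0^{3/4}y(s)\,ds$, and let
$$A^-(t)=(1-t)a+th,\qquad A^+(t)=(1-t)b(1)+th .$$
The field is $g(f,x)=g^1+g^2+g^3$, where
$$\begin{aligned}
g^1&=\tfrac34\,r\int_0^1\nabla f(t\,y(0))\,dt+\int_0^{3/4}z(s)\nabla f(y(s))\,ds,\\
g^2&=\big(\tfrac12+a-\tfrac32\bar y\big)\int_0^1\nabla f(b(m))\,dm,\\
g^3&=(k-h)_+\int_0^1\nabla f(A^-(t))\,dt+(k\wedge h-a)\int_0^1\nabla f(A^+(t))\,dt .
\end{aligned}$$
After the substitution $s=3t/4$, it has the form
$$g(f,x)=\sum_{j=1}^5\int_0^1w^j(t)\,\nabla f(\gamma^j(t))\,dt.\tag{3}$$
The $i$th coordinates of $w^j(t)$ and $\gamma^j(t)$ are fixed Borel functions of $(x_i,t)$.

**Theorem 4.1 (Comparison inside the box).** For every $x\in[0,1]^n$, the points $h(x)$ and $\gamma^j(t)$ lie in $[\mathbf 0,x]$, and $w^j(t)\in[0,1]^n$. For every objective $f$ and every $o\in[0,1]^n$,
$$f(o)+f(\mathbf 0)\le\tfrac94f(h(x))+\langle g(f,x),o-x\rangle.\tag{4}$$
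In particular, every state has a feasible comparison with coefficient $4/9$ and mass $3n$.

The proof is completed in Section 4.4.

### 4.2 Scalar identities

**Lemma 4.2.** For every $x\in[0,1]$ the following hold.

(i) We have $r,z(s)\in[0,1]$. The paths $y$ and $b$ are nondecreasing, $\int_0^1b=k$, and
$$0\le y(0)\le y_1\le a\le b(0)\le b(1)\le x,\qquad a\le h\le x,\qquad a\le\tfrac13 .$$

(ii) $1-y(s)=2(k-y(s))+z(s)+r$, $\quad\tfrac34xr=y(0)$, $\quad xz(s)=(1-s)y'(s)$.

(iii) For $m\ne1/4$,
$$\tfrac12x(1-b(m))-(1-x)\big[\tfrac12(b(m)-\bar y)+a-\bar y\big]-(a-y_1)\mathbf 1\{m<\tfrac14\}=m\,b'(m).$$

(iv) $\tfrac14(h-a)+x(h-k)+(1-x)(h-a)+h-b(1)=0$, and $\tfrac14(h-a)\ge x(k-h)_+$.

(v) $\tfrac34\bar y+\tfrac12k\le\tfrac14$.

*Proof.* *Small coordinates.* The case $x=0$ is immediate, so let $0<x\le1/2$. The concave function $x\ln4+\ln(1-x)$ vanishes at $0$ and $1/2$, so the numerator of $\theta$ is nonnegative. The denominator exceeds it by $x4^{x-1}$. Hence $0\le\theta\le1$.

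The definition of $\theta$ is equivalent to $(1-\theta)4^{-x}=1-x-\theta(1-3x/4)$. Substitution gives $y(0)=\frac34\theta h=\frac34xr$. Together with $z(3/4)=1-h-r$ and $y_1=h$, this proves (i) and (ii).

By (ii),
$$\big((1-s)y\big)'=x(1-r-2h)-(1-x)y.$$
Integrating over $[0,3/4]$ and using $x(1-2h)=(1-x)h$ gives
$$(1-x)(h-\bar y)=h/3.$$
Since $x(1-h)=h$, both sides of (iii) vanish. Every term in (iv) is zero. Finally,
$$\tfrac34\bar y+\tfrac12k=\frac{5h}{4}-\frac{h}{4(1-x)}=\frac14-\frac{(1-2x)^2}{4(1-x^2)} .$$

*Large coordinates.* Here $0\le a\le\min\{1/3,\,2x-1\}$ and $1/3\le h\le x$. Also $b(0)=(1-a)/2$, $b(1)=(1+a)/2$ and $\int_0^1\min\{2,m^{-1/2}\}\,dm=3/2$. This proves (i). Parts (ii) and (v) are immediate.

The equation $(7-4x)a=2x-1$ says that $\frac12\big(x-\frac{1+3a}2\big)=(1-x)a$. The left side of (iii) is therefore
$$\tfrac a2\min\{2,m^{-1/2}\}-a\,\mathbf 1\{m<\tfrac14\}=m\,b'(m).$$
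The same equation gives $\frac a4+\frac x2+(1-x)a+\frac{1+a}2=x+\frac14=\frac94h$, which is the identity in (iv). The inequality in (iv) follows from $h\ge a$ and
$$\tfrac14(h-a)-x(\tfrac12-h)=\frac{2x-1}{36}\Big(8x-1-\frac{9}{7-4x}\Big)\ge0,$$
where we used $8x-1\ge3\ge9/(7-4x)$. ∎

### 4.3 Path comparisons

Fix $x$ and $o$, and write
$$P\diamond Q=oP+(\mathbf 1-o)Q.$$
The next definition isolates what the path comparisons need to know about values outside $[\mathbf 0,x]$. It will also apply to set functions.

**Definition 4.3.** Let $F$ be DR-submodular on a box containing $[\mathbf 0,x]$. A continuous function $U$ on $[\mathbf 0,x]$ is *controlled by $F$* if for every $y\in[\mathbf 0,x]$ there is $\lambda\in\mathbb R^n$ such that

- (S1) $U(y)\le F(y)+\langle\mathbf 1-y,\lambda\rangle$;
- (S2) $F(P\diamond y)\ge F(y)+\langle P-y,\lambda\rangle$ whenever $y\le P\le x$;
- (S3) $\lambda\le o\,\nabla F(y)$.

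In the next three lemmas $U$ is controlled by $F$, and $g^1,g^2,g^3$ are formed from $F$.

**Lemma 4.4 (Lower path).**
$$\int_0^{3/4}U(y(s))\,ds+F(\mathbf 0)\le\tfrac32\int_0^1F(b(m)\diamond\bar y)\,dm+\tfrac14F(y_1)+\langle g^1,o-x\rangle.$$

*Proof.* Fix $s$, and let $\lambda$ correspond to $y=y(s)$. By (S1) and Lemma 4.2(ii),
$$U(y)\le F(y)+2\langle k-y,\lambda\rangle+\langle z(s),\lambda\rangle+\langle r,\lambda\rangle.$$
Averaging (S2) over $P=b(m)$ gives
$$\langle k-y,\lambda\rangle\le\int_0^1F(b(m)\diamond y)\,dm-F(y).$$
By (S3), $\lambda\le o\nabla F(y)\le o\nabla F(t\,y(0))$ for $0\le t\le1$. Use the first bound in the term with $z$, and the average of the second in the term with $r$. Now integrate over $s$ and apply Lemma 3.2(b) to each path $s\mapsto b(m)\diamond y(s)$. We obtain
$$\int_0^{3/4}U(y(s))\,ds\le\tfrac32\int_0^1F(b(m)\diamond\bar y)\,dm-\int_0^{3/4}F(y(s))\,ds+\langle g^1,o\rangle.$$
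Lemma 4.2(ii) and integration by parts give
$$\begin{aligned}\langle g^1,x\rangle&=F(y(0))-F(\mathbf 0)+\int_0^{3/4}(1-s)\frac{d}{ds}F(y(s))\,ds\\&=\tfrac14F(y_1)-F(\mathbf 0)+\int_0^{3/4}F(y(s))\,ds.\end{aligned}$$
The last two displays prove the claim. ∎

**Lemma 4.5 (Upper path).**
$$\begin{aligned}&\tfrac12\int_0^1U(b(m))\,dm+\tfrac32\int_0^1F(b(m)\diamond\bar y)\,dm+\tfrac14F(y_1)\\&\qquad\le\tfrac14F(a)+F(k\diamond a)+F(b(1))+\langle g^2,o-x\rangle.\end{aligned}$$

*Proof.* Fix $m$ and write $b=b(m)$. We have $\bar y\le y_1\le a\le b$. Conditions (S1) and (S3) give the first inequality below, and Lemma 3.2(a) gives the others:
$$\begin{aligned}
U(b)&\le F(b)+\langle o(\mathbf 1-b),\nabla F(b)\rangle,\\
F(b\diamond\bar y)&\le F(b)-\langle(\mathbf 1-o)(b-\bar y),\nabla F(b)\rangle,\\
F(b\diamond\bar y)&\le F(b\diamond a)-\langle(\mathbf 1-o)(a-\bar y),\nabla F(b)\rangle,\\
F(y_1)&\le F(a)-\langle a-y_1,\nabla F(b)\rangle.
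\end{aligned}$$
Add them with weights $\frac12$, $\frac12$, $1$ and $\mathbf 1\{m<\frac14\}$. The vector multiplying $\nabla F(b)$ is coordinatewise affine in $o$, with slope $\frac12+a-\frac32\bar y$. By Lemma 4.2(iii), its value at $o=x$ is $m\,b'(m)$. Integrate over $m$ and use
$$\int_0^1\big[F(b)+\langle m\,b',\nabla F(b)\rangle\big]\,dm=F(b(1)),\qquad\int_0^1F(b\diamond a)\,dm\le F(k\diamond a).$$
The first integrand is the derivative of $mF(b(m))$, and the second bound is Lemma 3.2(b). ∎

**Lemma 4.6 (Merging).**
$$\tfrac14F(a)+F(k\diamond a)+F(b(1))\le\tfrac94F(h)+\langle g^3,o-x\rangle.$$

*Proof.* Let $Z(t)=(1-t)(k\diamond a)+th$. Since $a\le k\le b(1)$, we have $A^-\le Z\le A^+$. The velocity of $Z$ is a difference of two nonnegative vectors:
$$Z'=\big[o(h-k)_++(\mathbf 1-o)(h-a)\big]-o(k-h)_+ .$$
Since $\nabla F(A^+)\le\nabla F(Z)\le\nabla F(A^-)$, the derivative of $\frac14F(A^-)+F(Z)+F(A^+)$ is at least
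$$\big\langle\tfrac14(h-a)-o(k-h)_+,\nabla F(A^-)\big\rangle+\big\langle o(h-k)_++(\mathbf 1-o)(h-a)+h-b(1),\nabla F(A^+)\big\rangle.$$
At $o=x$, Lemma 4.2(iv) shows that the first coefficient vector is nonnegative and the second is its negative. The expression is then nonnegative. The slopes of the two coefficient vectors in $o$ are $-(k-h)_+$ and $-(k\wedge h-a)$. Hence the integral over $t\in[0,1]$ is at least $-\langle g^3,o-x\rangle$. All three paths end at $h$, which proves the claim. ∎

### 4.4 Proof of Theorem 4.1

The assertions about points and weights follow from Lemma 4.2(i).

Let $Y$ equal $y(s)$ for uniform $s\in[0,3/4]$ with probability $3/5$, and $b(m)$ for uniform $m\in[0,1]$ otherwise. Adding Lemmas 4.4–4.6 and using Lemma 4.2(v) gives
$$\tfrac54\,\mathbb EU(Y)+F(\mathbf 0)\le\tfrac94F(h)+\langle g(F,x),o-x\rangle,\qquad\mathbb EY\le\tfrac15\mathbf 1,\tag{5}$$
whenever $U$ is controlled by $F$.

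Take $F=f$ and $U(y)=f(\mathbf 1\diamond y)$. For fixed $y$, apply Lemma 3.2(c) to $V(P)=f(P\diamond y)$ with $l=y$. Since $V(y)=f(y)$ and $\nabla V(y)=o\nabla f(y)$, this gives (S1)–(S3). Moreover, $U$ is an objective on the cube with $U(\mathbf 0)=f(o)$. Lemma 3.2(d) gives $\mathbb EU(Y)\ge\frac45f(o)$, so (5) implies (4). ∎

## 5 The Optimal Coefficient

### 5.1 Balanced pairs

Let $x\in(0,1)^d$ be rational, and let $\Phi(P,Q)$ be an objective on $[0,1]^d\times[0,1]^d$. Its *imbalance* at $y$ is the vector with entries
$$\mathcal D_i\Phi(y)=(1-x_i)\,\partial_{P_i}\Phi(y,y)-x_i\,\partial_{Q_i}\Phi(y,y).$$
In the coordinates
$$u=xP+(\mathbf 1-x)Q,\qquad v=P-Q,$$
this is the gradient with respect to $v$ at $u=y$, $v=\mathbf 0$.

**Definition 5.1.** The pair $(x,\Phi)$ is *balanced* if $\mathcal D\Phi=0$ on $[\mathbf 0,x]$ and $\Phi(\mathbf 1,\mathbf 0)>0$. Define
$$\alpha_\circ=\inf\ \frac{\max_{y\in[\mathbf 0,x]}\Phi(y,y)}{\Phi(\mathbf 1,\mathbf 0)},\tag{6}$$
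where the infimum runs over balanced pairs in all dimensions.

The pair $x=1/2$, $\Phi=P+Q-2PQ$ shows that $\alpha_\circ\le1/2$. For any balanced pair, apply (4) to $\Phi$ with state $(x,x)$ and comparator $(\mathbf 1,\mathbf 0)$. Equal state coordinates have equal paths and weights. The linear term is therefore an integral of imbalances at points of $[\mathbf 0,x]$, and it vanishes. Hence
$$\alpha_\circ\ge4/9.$$

**Theorem 5.2 (Optimal comparisons).** Let $0<\delta\le1/4$ and $\rho>0$. Every rational $x\in[\rho,1-\rho]^n$ has a feasible comparison with coefficient $(1-2\delta)\alpha_\circ$ and mass $c_0n^3\delta^{-2}\rho^{-4}$, where $c_0$ is an absolute constant.

**Theorem 5.3 (Matching hardness).** For every $\varepsilon>0$ there are $c>0$ and arbitrarily large $n$ with a partition-matroid polytope $K\subseteq[0,1]^n$ satisfying the following. Consider any randomized algorithm that makes at most $e^{cn}$ exact value and gradient queries in $K$ and returns a point of $K$. On some smooth objective, its expected value is at most $(\alpha_\circ+\varepsilon)\mathrm{OPT}$.

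The proofs use two lemmas, which are proved in Appendix A.

**Lemma 5.4 (Repair).** Let $x\in[\rho,1-\rho]^d$ and $0<\delta\le1/4$. Let $\Phi$ be a polynomial objective, and put $\eta=\max_{y\le x}\|\mathcal D\Phi(y)\|_\infty$. There is a smooth objective $\Psi$ whose imbalance vanishes on a neighborhood of $[\mathbf 0,x]$ in the cube, and which satisfies
$$\Psi(\mathbf 1,\mathbf 0)\ge(1-2\delta)\Phi(\mathbf 1,\mathbf 0),\qquad\max_{y\le x}\Psi(y,y)\le\max_{y\le x}\Phi(y,y)+c_0d^3\delta^{-2}\rho^{-4}\eta.$$

**Lemma 5.5 (Flattening).** Let $\Psi$ be a smooth objective whose imbalance vanishes on a neighborhood of a compact set $X\subseteq[0,1]^d$. There are smooth objectives $\widehat\Psi$, arbitrarily close to $\Psi$ in $C^1$, such that $\widehat\Psi(P,Q)=\widehat\Psi(u,u)$ on a neighborhood of $\{(y,y):y\in X\}$.

We also use that polynomial objectives are $C^1$-dense among objectives. Indeed, the tensor Bernstein polynomials of a $C^1$ function converge to it in $C^1$. They preserve nonnegativity, and their second partial derivatives are nonnegative combinations of second differences of the function.

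### 5.2 Proof of Theorem 5.2

Put $d=n$, $\alpha=(1-2\delta)\alpha_\circ$ and $C=c_0n^3\delta^{-2}\rho^{-4}$. Every objective $\Phi$ on $[0,1]^{2n}$ satisfies
$$\alpha\,\Phi(\mathbf 1,\mathbf 0)\le\max_{y\le x}\Phi(y,y)+C\max_{y\le x}\|\mathcal D\Phi(y)\|_\infty .\tag{7}$$
This is trivial if $\Phi(\mathbf 1,\mathbf 0)=0$. For other polynomials it follows by applying (6) to the function $\Psi$ of Lemma 5.4. The general case follows by density.

Let $\mathcal M$ be the set of tuples $(\nu,\zeta)$ of measures on $[\mathbf 0,x]$ in which $\nu$ is a probability measure and $\sum_i\|\zeta_i\|\le C$. This set is convex and weak-$*$ compact. The payoff
$$L(\nu,\zeta;\Phi)=\int\Phi(y,y)\,d\nu(y)+\sum_i\int\mathcal D_i\Phi\,d\zeta_i-\alpha\,\Phi(\mathbf 1,\mathbf 0)$$
is affine and continuous on $\mathcal M$, and linear on the convex cone of objectives. By (7), its maximum over $\mathcal M$ is nonnegative for each $\Phi$.

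The minimax theorem of Fan (1953) exchanges maximum and infimum for a concave–convex payoff that is continuous on a compact set of maximizing strategies. Hence one tuple $(\nu,\zeta)$ satisfies $L\ge0$ for all $\Phi$.

Given $f$ and $o$, take $\Phi(P,Q)=f(P\diamond Q)$. Then $\Phi(\mathbf 1,\mathbf 0)=f(o)$, $\Phi(y,y)=f(y)$ and $\mathcal D_i\Phi=(o_i-x_i)\partial_if$. Thus $L\ge0$ is exactly (2). ∎

### 5.3 Proof of Theorem 5.3

Choose a balanced pair whose ratio in (6) is below $\alpha_\circ+\varepsilon/4$. Fix a small $\delta$, and then replace $\Phi$ by a polynomial objective so close in $C^1$ that the error term in Lemma 5.4 is as small as we wish. Apply that lemma, and then Lemma 5.5 with $X=[\mathbf 0,x]$. We obtain a flattened objective with
$$\max_{y\le x}\widehat\Psi(y,y)\le(\alpha_\circ+\varepsilon/2)\,\widehat\Psi(\mathbf 1,\mathbf 0).$$

Let $N$ be large, with every $Nx_i$ an integer. Split $n=dN$ coordinates into blocks $V_1,\dots,V_d$ of size $N$. Let $u_i(p)$ be the average of $p$ over $V_i$, and put
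$$K=\{p\in[0,1]^n:u(p)\le x\}.$$
Choose independent uniform subsets $O_i\subset V_i$ of size $Nx_i$, and let $O$ be their union. Let $P_i(p)$ and $Q_i(p)$ be the averages of $p$ over $O_i$ and $V_i\setminus O_i$, so that $u=xP+(\mathbf 1-x)Q$. Define the objectives
$$f_O(p)=\widehat\Psi(P(p),Q(p)),\qquad f_*(p)=\widehat\Psi(u(p),u(p)).$$
By symmetry, all $f_O$ have the same optimum over $K$. It is at least $f_O(\mathbf 1_O)=\widehat\Psi(\mathbf 1,\mathbf 0)$.

Fix $p\in K$. By the inequality of Hoeffding (1963) for sampling without replacement, $(P(p),Q(p))$ lies in the interior of the flattened neighborhood except with probability $4de^{-c'N}$. Here $c'>0$ does not depend on $p$ or $N$. Outside this exceptional event, $f_O$ and $f_*$ have the same value and gradient at $p$.

Fix the algorithm's coins and run it on $f_*$. Its $q$ queries and its output are points of $K$ that do not depend on $O$. Except with probability $4d(q+1)e^{-c'N}$, the run on $f_O$ is identical and the output has value at most $\max_{y\le x}\widehat\Psi(y,y)$. For $c=c'/(2d)$, $q\le e^{cn}$ and large $N$, this probability is below $\varepsilon/2$. Averaging over the coins and over $O$ proves the theorem. ∎

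The same argument settles a case without down-closedness. For monotone objectives over general convex sets, Pedramfar et al. (2023) obtain $1/2$ with feasible queries.

**Corollary 5.6.** For monotone objectives over general convex sets, any fixed coefficient above $1/2$ requires exponentially many feasible value and gradient queries.

*Proof.* Take $d=1$ and $x=1/j$ for an integer $j\ge2$. Let $\psi$ be smooth and convex, equal to $(1-Q)^{j-1}$ on $[x-\sigma,1]$, and affine on $[0,x-2\sigma]$. Such a function is obtained by multiplying the second derivative by a cutoff. Then
$$\Psi(P,Q)=1-(1-P)\psi(Q)/\psi(0)$$
is a monotone objective. It has $\Psi(1,0)=1$ and zero imbalance on $[x-\sigma,1]$. As $\sigma\to0$, we have $\psi(0)\to\psi(x)-x\psi'(x)=2\psi(x)$. Hence $\Psi(x,x)\to(1+x)/2$.

Apply Lemma 5.5 with $X=\{x\}$, and add a small positive multiple of $u$ to restore monotonicity. Repeat the preceding proof with $K=\{p\in[0,1]^N:u(p)=x\}$ and $j$ large. ∎

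## 6 Online Achievability

### 6.1 Gradient feedback

**Corollary 6.1.** With one projection per round, feasible-gradient feedback gives $\operatorname{Reg}_{4/9}(T)\le4DG\sqrt T$. Semi-bandit feedback gives $\operatorname{Reg}_{4/9}(T)=O((DGT)^{2/3})$.

*Proof.* At state $x_t$, play $h(x_t)$. Draw $j\in\{1,\dots,5\}$ and $\tau\in[0,1]$ uniformly, query the gradient at $\gamma^j(\tau)\in K$, and multiply the response by $5w^j(\tau)$. By (3), this is an unbiased estimate of $g(f_t,x_t)$ with second moment at most $25G^2$. Sum (4), take expectations and use (1).

Under semi-bandit feedback, play the query point with probability $\pi$ and divide the estimate by $\pi$. Otherwise play $h(x_t)$ and use the zero vector. The regret is at most $\pi T+4DG\sqrt{T/\pi}$. Take $\pi=(DG)^{2/3}T^{-1/3}$. If this exceeds one, the trivial bound $T$ suffices. ∎

### 6.2 Bandit feedback

The next reduction needs no Lipschitz or smoothness bound.

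**Proposition 6.2.** Let $\delta\in(0,1/4]$ be rational and put $\rho=\delta/(2n)$. Suppose every rational $x\in[\rho,1-\rho]^n$ has a feasible comparison with coefficient $\alpha\in(0,1]$ and mass $C$. Then some bandit learner satisfies
$$\operatorname{Reg}_\alpha(T)\le6\delta T+3Cn^{3/2}\delta^{-3/2}\sqrt T.$$

*Proof.* Let $W$ be uniform on $[0,1]^n$, and put
$$J(p)=(1-\delta)p+\delta W/n,\qquad\tilde f_t(p)=\mathbb Ef_t(J(p)).$$
The map $J$ sends $K$ into $K$, and $\tilde f_t$ is an objective. Integrating over $W_i$ gives
$$\partial_i\tilde f_t(p)=\frac{(1-\delta)n}{\delta}\,\mathbb E\Big[f_t(J(p))\big|_{W_i=1}-f_t(J(p))\big|_{W_i=0}\Big].\tag{8}$$
In particular, $|\partial_i\tilde f_t|\le n/\delta$ on $K$.

Run the base learner on $K'=(1-\delta)K+\rho\mathbf 1$, which is contained in $K\cap[\rho,1-\rho]^n$. Round its state $x_t$ down to $x_t'$ on a finite rational grid that contains $\rho$ and has mesh at most $\delta^2/(Cn)$. Let $(\nu,\zeta)$ be the comparison at $x_t'$, and put $C'=\sum_i\|\zeta_i\|$. Each round proceeds as follows.

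- With probability $1-\delta$, draw $Y\sim\nu$, play $J(Y)$, and set $\hat g_t=\mathbf 0$. If $C'=0$, always do this.
- Otherwise draw $(i,Y)$ from $|\zeta_i|(dY)/C'$, and let $\sigma$ be the sign of $\zeta_i$ at $Y$. Draw a fair sign $\varsigma$, set $W_i=(1+\varsigma)/2$, and play $J(Y)$. On observing $X_t$, set
$$\hat g_t=2C'(1-\delta)n\,\delta^{-2}\,\sigma\varsigma X_t\,e_i.$$

Every played point is feasible. By (8), the conditional mean of $\hat g_t$ is $g_t=\big(\int\partial_i\tilde f_t\,d\zeta_i\big)_i$. Its second moment is at most $4C^2n^2\delta^{-3}$.

For $o\in K$, put $o'=(1-\delta)o+\rho\mathbf 1\in K'$. Two applications of Lemma 3.2(e) give $\tilde f_t(o')\ge f_t(o)-4\delta$. Since $\|g_t\|_1\le Cn/\delta$, we have $|\langle g_t,x_t-x'_t\rangle|\le\delta$. The conditional expected reward is at least $\int\tilde f_t\,d\nu-\delta$. Applying (2) to $\tilde f_t$ and $o'$ therefore gives
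$$\alpha f_t(o)-\mathbb Ef_t(p_t)\le6\delta+\mathbb E\langle\hat g_t,o'-x_t\rangle.$$
Sum over $t$ and use (1) with $D=\sqrt n$. ∎

**Theorem 6.3 (Bandit guarantees).**

(i) There is a bandit learner with $\operatorname{Reg}_{4/9}(T)=O(nT^{4/5})$ that uses one projection and $O(n)$ other operations per round.

(ii) There is a bandit learner with $\operatorname{Reg}_{\alpha_\circ}(T)=O(nT^{16/17})$.

(iii) For every $\varepsilon>0$, let $c$ and $K$ be as in Theorem 5.3. In each of the three feedback models, every learner has worst-case regret $\operatorname{Reg}_{\alpha_\circ+2\varepsilon}(T)\ge\varepsilon T$ for all $T\le e^{cn}$.

*Proof.* For (i), use Proposition 6.2 with the explicit comparison of Theorem 4.1, where $C=3n$, and take $\delta=\Theta(nT^{-1/5})$.

For (ii), use Theorem 5.2, which gives $C=O(n^7\delta^{-6})$. Replacing $(1-2\delta)\alpha_\circ$ by $\alpha_\circ$ adds at most $\delta T$. The regret is therefore $O(\delta T+n^{17/2}\delta^{-15/2}\sqrt T)$. Take $\delta=\Theta(nT^{-1/17})$. In both cases, the trivial bound $T$ suffices when the prescribed $\delta$ exceeds $1/4$.

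For (iii), run the learner on the constant sequence $f_O/\mathrm{OPT}$ from Section 5.3 and return a uniformly chosen played point. This is an offline algorithm with $T$ feasible queries, so Theorem 5.3 applies. The gradients of these instances are bounded independently of $n$. ∎

## 7 Offline and Discrete Consequences

### 7.1 Offline approximation

**Corollary 7.1.** For every objective, $O((n/\varepsilon)^5)$ exact value queries in $K$ give an efficient expected $(4/9-\varepsilon)$-approximation. With unrestricted computation, $O((n/\varepsilon)^{17})$ such queries give an expected $(\alpha_\circ-\varepsilon)$-approximation.

*Proof.* Run a learner from Theorem 6.3 on the constant sequence $f$, and return a uniformly chosen played point. The actions do not change when $f$ is rescaled, so for the analysis we may assume $\mathrm{OPT}=1$. The loss in the coefficient is then the regret divided by $T$. ∎

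Thus $\alpha_\circ$ is also the exact threshold for polynomially many feasible queries. Aggarwal and Lu (2026b, Corollary 6.4) show that polynomially many value and gradient queries cannot give a coefficient above $\beta_*$. Consequently $\alpha_\circ\le\beta_*$.

### 7.2 Set functions

Let $\mathcal I\subseteq2^{[n]}$ be a down-closed family that contains all singletons and whose sets have size at most $\kappa$. Let $K$ be the convex hull of its indicator vectors. The multilinear extension depends on infeasible sets even at points of $K$, so we use a different extension.

A random set $B$ satisfies *weak negative regression* (Qiu and Singla, 2022) if
$$\mathbb E[\phi(B-i)\mid i\in B]\ge\mathbb E\,\phi(B-i)\tag{9}$$
for every nonincreasing set function $\phi$ and every $i$ with positive marginal. Negative association implies (9). Call $\mathcal I$ *roundable* if every $x\in K$ is the marginal vector of a random $B\in\mathcal I$ satisfying (9). Published results give two families.

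- **Partition matroids,** including cardinality constraints. In each part, add a dummy element to make the marginals sum to an integer, and use ordered pivotal sampling. This preserves the marginals and the sum and is negatively associated (Brändén and Jonasson, 2012). Sample the parts independently.
- **Real-representable matroids,** including graphic and transversal matroids. Add $\kappa$ generic dummy columns, so that every independent set extends to a base using dummies. For a representation $A$ of full row rank, the laws $\Pr[B]\propto\det(A_B)^2\prod_{i\in B}w_i$ on bases are negatively associated (Lyons, 2003). They form an exponential family, so their marginals fill the relative interior of the base polytope. Take limits and delete the dummies.

**Theorem 7.2 (Strictly feasible set bandits).** Let $\mathcal I$ be roundable. Let $f_1,\dots,f_T$ be nonnegative submodular set functions that are at most $1$ on $\mathcal I$. There is a bandit learner that plays only sets in $\mathcal I$ and has $4/9$-regret
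$$O(n^{2/3}\kappa^{1/3}T^{2/3})$$
against the best set in $\mathcal I$. For partition matroids it runs in expected polynomial time.

*Proof.* Fix a submodular $f\ge0$, a strictly positive $x\in K$ with rounding $B$, and a comparator $o=\mathbf 1_O$. For $y\in[\mathbf 0,x]$, form $R_y$ by keeping each $i\in B$ independently with probability $y_i/x_i$. Put
$$F(y)=\mathbb Ef(R_y),\qquad U(y)=\mathbb Ef(O\cup R_y).$$
The function $F$ is an average of rescaled multilinear extensions, so it is DR-submodular on $[\mathbf 0,x]$. Writing $f(i\mid S)=f(S+i)-f(S)$, we have
$$\partial_iF(y)=\mathbb E\big[f(i\mid R_y-i)\,\big|\,i\in B\big].\tag{10}$$

We check that $U$ is controlled by $F$. For $i\notin O$, put $\lambda_i=0$. For $i\in O$, let $O_{<i}=\{j\in O:j<i\}$ and put
$$\Delta_i=f\big(i\mid(R_y-i)\cup O_{<i}\big),\qquad\lambda_i=\mathbb E[\Delta_i\mid i\in B].$$
Submodularity and (10) give (S3).

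For (S2), raise the coordinates in $O$ from $y_i$ to $P_i$ in order, coupling the retention coins monotonically. While coordinate $i$ is raised, the other retained elements lie in $(R_y-i)\cup O_{<i}$. The slope (10) is therefore at least $\lambda_i$.

For (S1), note that $\mathbb E[\Delta_i\mid B]$ is a nonincreasing function of $B-i$. Hence (9) gives $\mathbb E\Delta_i\le\lambda_i$, and
$$U(y)-F(y)=\sum_{i\in O}\mathbb E\big[\mathbf 1\{i\notin R_y\}\Delta_i\big]=\sum_{i\in O}(\mathbb E\Delta_i-y_i\lambda_i)\le\langle\mathbf 1-y,\lambda\rangle.$$

Thus (5) applies. The set $R_Y$ has marginals at most $1/5$. Lemma 3.2(d), applied to the multilinear extension of $f(O\cup\cdot)$ and the random point $\mathbf 1_{R_Y}$, gives $\mathbb EU(Y)\ge\frac45f(O)$. Therefore
$$f(O)\le\tfrac94\,\mathbb Ef(R_{h(x)})+\langle g(F,x),\mathbf 1_O-x\rangle.\tag{11}$$

Run the base learner on $K$, whose diameter is at most $\sqrt{2\kappa}$. At state $x_t$, obtain $x$ by rounding $(1-1/T)x_t+\mathbf 1/(nT)$ down to multiples of $1/(nT)$. Then $x\in K$ is strictly positive and $\|x-x_t\|_1\le(\kappa+2)/T$. By (3) and (10), $\|g(F,x)\|_\infty\le5$. Replacing $x$ by $x_t$ in the last factor of (11) therefore costs $O(\kappa)$ over all rounds.

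With probability $1-\pi$, play $R_{h(x)}$ and set $\hat g_t=\mathbf 0$. Otherwise draw $i\in[n]$, $j\in\{1,\dots,5\}$, $\tau\in[0,1]$ and $\varsigma\in\{\pm1\}$ uniformly. Draw $B$ conditioned on $i\in B$, and put $R=R_{\gamma^j(\tau)}-i$. Play $R+i$ if $\varsigma=1$, and $R$ otherwise. Both sets lie in $B$ and are feasible. On observing $X_t$, set
$$\hat g_t=10n\,\pi^{-1}w^j_i(\tau)\,\varsigma X_t\,e_i.$$
By (3) and (10), this estimate is unbiased, with second moment at most $100n^2/\pi$. Combining (1) and (11) gives regret
$$O\big(\pi T+n\sqrt{\kappa T/\pi}+\kappa\big).$$
Take $\pi=(n^2\kappa/T)^{1/3}$, or use the trivial bound if this exceeds one.

For partition matroids, projection and pivotal sampling take polynomial time. Conditioning by rejection takes at most $nT$ trials in expectation and uses no feedback. ∎

As in Corollary 7.1, it follows that $O(n^2\kappa\varepsilon^{-3})$ value queries to feasible sets give an offline $(4/9-\varepsilon)$-approximation in expectation.

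## Conclusions

One constant $\alpha_\circ\in[4/9,\beta_*]$ governs non-monotone DR-submodular maximization over down-closed sets when all observations are feasible. Adversarial objectives and noisy bandit rewards do not lower the coefficient available offline with exact feasible gradients. The coefficient $4/9$ is attained by an explicit and efficient learner. We have not computed $\alpha_\circ$, attained it in polynomial time, or decided whether queries outside $K$ improve on it.

## Appendix A. Proofs of Lemmas 5.4 and 5.5

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
$$\Lambda=d^2-\Big(\sum_iu_i\Big)^2.$$
This function takes values in $[0,d^2]$ and has zero imbalance. If $x\in[\rho,1-\rho]^d$, all its second partial derivatives in $(P,Q)$ are at most $-2\rho^2$.

### A.1 Repair

All implicit constants in this subsection are absolute. Put $\sigma=\delta\rho/3$. Let $W$ have independent coordinates, with each $W_i/\sigma$ drawn from a fixed smooth density compactly supported in $(0,1)$. Define
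$$\Phi_1(P,Q)=\mathbb E\,\Phi\big((1-\delta)P+W,\ (1-\delta)Q+W\big).$$
This is a polynomial objective. By Lemma 3.2(e), $\Phi_1(\mathbf 1,\mathbf 0)\ge(1-2\delta)\Phi(\mathbf 1,\mathbf 0)$.

If $\mathbf 0\le y\le x+2\sigma\mathbf 1$, then $(1-\delta)y+W\in[\mathbf 0,x]$. For such $y$ we therefore have $\Phi_1(y,y)\le\max_{y'\le x}\Phi(y',y')$. The imbalance of $\Phi_1$ is
$$e(y)=(1-\delta)\,\mathbb E\,\mathcal D\Phi\big((1-\delta)y+W\big).$$
Move derivatives onto the density of $W$. This shows that on the same box each $e_i$, and each of its partial derivatives of order at most two, is $O(\eta\sigma^{-2})$.

Let
$$\omega(u)=\prod_i\chi\big((u_i-x_i)/\sigma\big),\qquad H=\omega(u)\,\langle e(u),v\rangle.$$
The cutoff $\omega$ is supported in that box, and $|v_i|\le1$. Hence $H$ and all its second partial derivatives in $(P,Q)$ are bounded in absolute value by some $M=O(d\eta\sigma^{-2})$. Define
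$$\Psi=\Phi_1-H+M+M\rho^{-2}\Lambda.$$
Then $\Psi\ge\Phi_1\ge0$, and all second partial derivatives of $\Psi$ are nonpositive. Its imbalance is $(1-\omega)e$, which vanishes on $[\mathbf 0,x+\sigma\mathbf 1]$. On the diagonal $H=0$, so there
$$\Psi-\Phi_1\le2Md^2\rho^{-2}=O(d^3\delta^{-2}\rho^{-4}\eta).\qquad∎$$

### A.2 Flattening

Here the implicit constants may depend on $\Psi$, $x$ and $X$, but not on the parameter $\xi\in(0,1)$. Let $\Omega(u)\in[0,1]$ be smooth, equal to one near $X$, and supported where $\mathcal D\Psi=0$. Put
$$\overline\Psi(P,Q)=\Psi(u,u),\qquad R=\Psi-\overline\Psi.$$
The function $\overline\Psi$ is an objective. For $u$ in the support of $\Omega$, both $R$ and $\nabla R$ vanish at $v=\mathbf 0$. The $u$-derivatives vanish because $R=0$ on the diagonal, and the $v$-derivatives vanish by balance. On this support we therefore have
$$R=O(\|v\|^2),\qquad\nabla R=O(\|v\|).$$

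Define
$$\Theta=\Omega(u)\,\chi\big(2+\xi\ln(\|v\|/\xi)\big),$$
extended by $\Omega(u)$ at $v=\mathbf 0$. The second factor equals one for $\|v\|\le\xi e^{-1/\xi}$ and zero for $\|v\|\ge\xi$. Hence $\Theta$ is smooth, with $\nabla\Theta=O(\xi/\|v\|)$ and $\nabla^2\Theta=O(\xi/\|v\|^2)$.

The function $\Psi-\Theta R=(1-\Theta)\Psi+\Theta\overline\Psi$ is nonnegative. Its Hessian is
$$(1-\Theta)\nabla^2\Psi+\Theta\nabla^2\overline\Psi-\nabla\Theta\,\nabla R^{\mathsf T}-\nabla R\,\nabla\Theta^{\mathsf T}-R\,\nabla^2\Theta .$$
The first two terms are entrywise nonpositive, and the other three are $O(\xi)$. For a sufficiently large constant $c_1$, the function
$$\widehat\Psi=\Psi-\Theta R+c_1\xi\Lambda$$
is therefore an objective. It is within $O(\xi)$ of $\Psi$ in $C^1$. Wherever $\Theta=1$ it equals $\widehat\Psi(u,u)$, and this region contains a neighborhood of $\{(y,y):y\in X\}$. ∎

## References

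V. Aggarwal. Adversarial resilience of Poisson-process submodular maximization over matroids, and full-bandit learning. arXiv:2608.12134, 2026.

V. Aggarwal and D. Du. 0.4633-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026. Revised as "A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization."

V. Aggarwal and Y. Lu. Online non-monotone DR-submodular maximization beyond $1/e$ with feasible gradient queries. arXiv:2609.02145, 2026a.

V. Aggarwal and Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026b.

F. Bach. Learning with submodular functions: A convex optimization perspective. *Foundations and Trends in Machine Learning*, 6, 2013.

P. Brändén and J. Jonasson. Negative dependence in sampling. *Scandinavian Journal of Statistics*, 39, 2012.

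N. Buchbinder and M. Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. In *STOC*, 2024.

N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz. Submodular maximization with cardinality constraints. In *SODA*, 2014.

N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM Journal on Computing*, 44, 2015.

K. Fan. Minimax theorems. *Proceedings of the National Academy of Sciences*, 39, 1953.

M. Feldman and A. Kuhnle. Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387, 2026.

M. Feldman, J. Naor, and R. Schwartz. A unified continuous greedy algorithm for submodular maximization. In *FOCS*, 2011.

W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 58, 1963.

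Y. Lu, H. Jadav, M. Pedramfar, R. Singh, and V. Aggarwal. Upper-linearizability of online non-monotone DR-submodular maximization over down-closed convex sets. In *ICML*, 2026. arXiv:2602.20578.

R. Lyons. Determinantal probability measures. *Publications Mathématiques de l'IHÉS*, 98, 2003.

F. Orabona. A modern introduction to online learning. arXiv:1912.13213, 2019.

M. Pedramfar and V. Aggarwal. From linear to linearizable optimization: A novel framework with applications to stationary and non-stationary DR-submodular optimization. In *NeurIPS*, 2024.

M. Pedramfar, C. J. Quinn, and V. Aggarwal. A unified approach for maximizing continuous DR-submodular functions. In *NeurIPS*, 2023.

F. Qiu and S. Singla. Submodular dominance and applications. In *APPROX/RANDOM*, 2022.

J. Vondrák. Symmetry and approximability of submodular maximization problems. *SIAM Journal on Computing*, 42, 2013.

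Z. Wan and Z. Zhang. Bandit submodular maximization under matroid constraints: Learning compressed exchange policy. arXiv:2608.24627, 2026.

Q. Zhang, Z. Deng, Z. Chen, K. Zhou, H. Hu, and Y. Yang. Online learning for non-monotone DR-submodular maximization: From full information to bandit feedback. In *AISTATS*, 2023.
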